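\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sm}{\setminus}
\newcommand{\vn}{\varnothing}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On large saturating sets in binary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the minimal $1$-saturating subsets of $\FF_2^r$ with more than $2^{r-2}+Cr$ elements, where $C$ is an absolute constant: each of them is a maximal sum-free set or arises from one by a simple switching. Grynkiewicz and Lev proved this for sets with more than $\frac{11}{36}2^r+3$ elements and conjectured that $2^{r-2}+O(1)$ suffices. We show that their conjecture is false, and that our linear term is optimal up to the value of $C$.
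\end{abstract}

\maketitle

\section{Introduction}

A set $A\subseteq\FF_2^r\sm\{0\}$ is called \emph{$1$-saturating}, or just \emph{saturating}, if every non-zero vector outside $A$ is a sum of two elements of $A$. Geometrically, the secants of $A$ cover the rest of the projective space $\mathrm{PG}(r-1,2)$. The saturating sets that are \emph{minimal} with respect to inclusion correspond to the locally optimal binary linear codes of covering radius two~\cite{DFMP}. Here we study large minimal saturating sets; for recent work on small ones see~\cite{DMPW}.

The basic examples are the \emph{maximal sum-free sets}, i.e., the sets that are maximal subject to containing no solution of $x+y=z$. Davydov and Tombak~\cite{DT} proved that such a set is invariant under a non-zero translation as soon as it has more than $2^{r-2}+1$ elements, and thereby determined the possible sizes in this range. The ternary analogue, conjectured by Lev~\cite{Lev}, was established by Reiher~\cite{R}, and large sum-free sets over other prime fields are studied in~\cite{RZ1,RZ2}.

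Davydov, Marcugini, and Pambianco~\cite{DMP} obtained further minimal saturating sets from a maximal sum-free set $S$ by fixing some $g\in S$ and adding $g$ to all other elements of $S$. The next definition covers both kinds of examples.

\begin{dfn}\label{dfn:std}
A set $A\subseteq\FF_2^r\sm\{0\}$ is \emph{standard} if there are a maximal sum-free set $S$ and a vector $g\in S\cup\{0\}$ such that $A\cup\{0\}=g+(S\cup\{0\})$.
\end{dfn}

Grynkiewicz and Lev~\cite{GL} proved that every minimal saturating set with more than $\frac{11}{36}2^r+3$ elements is standard, and to our knowledge this bound has not been improved since. It cannot be lowered below $2^{r-2}+2$: for $r\ge4$, the non-zero vectors of two complementary subspaces of dimensions $2$ and $r-2$ form a minimal saturating set of that size which is not standard. They conjectured that for large $r$ this example is essentially the worst, so that it should suffice for $|A|$ to exceed $2^{r-2}$ by a small constant. Our main result confirms the leading term.

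\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that a set $A\subseteq\FF_2^r\sm\{0\}$ with $|A|>2^{r-2}+Cr$ is minimal saturating if and only if it is standard.
\end{thm}

Combined with the theorem of Davydov and Tombak (Theorem~\ref{thm:DT} below), this restricts the sizes of large minimal saturating sets to a short list.

\begin{cor}
If $A\subseteq\FF_2^r$ is minimal saturating and $|A|>2^{r-2}+Cr$, then $|A|=2^{r-1}$ or $|A|=2^{r-2}+2^j$ for some non-negative integer $j\le r-4$. \qed
\end{cor}

The conjecture itself fails for every additive constant, and the second term in Theorem~\ref{thm:main} has the right order of magnitude.

\begin{thm}\label{thm:ex}
If $k\ge3$ is odd and $k\le2^{r-k}$, then $\FF_2^r$ has a minimal saturating subset of size $2^{r-2}+k-1$ that is not standard. In particular, for every $r\ge8$ there is such a set with at least $2^{r-2}+4$, and with more than $2^{r-2}+r-\log_2r-3$, elements.
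\end{thm}

Following~\cite{GL}, we call a set $B\subseteq\FF_2^r$ \emph{doubling-critical} if $B'+B'\ne B+B$ for every proper subset $B'$ of $B$. For these sets, too, we can replace the bound $\frac{11}{36}2^r+3$ of Grynkiewicz and Lev by one whose second term has the optimal order.

\begin{thm}\label{thm:crit}
A set $B\subseteq\FF_2^r$ with $|B|>2^{r-2}+Cr$ is doubling-critical if and only if it is a translate of $S\cup\{0\}$ for some sum-free set $S$.
\end{thm}

Two ideas with parallels in Reiher's work~\cite{R} underlie these results. The first is that a sum-free set above the critical density omits less than one full period of any maximal sum-free superset other than a hyperplane, which makes it very rigid (cf.\ \cite[Lemmata 2.7 and 2.8]{R}). We make this idea applicable by turning a doubling-critical set into an almost sum-free set in one more dimension. The second is that at the critical density one can assemble examples from \emph{halves}, chosen independently in different cosets. This leads to Theorem~\ref{thm:ex}. The graph of unique sums and the reduction from saturating to doubling-critical sets are due to Grynkiewicz and Lev~\cite{GL}, whose work also contains versions of the counting arguments in Lemmata~\ref{lem:lift} and~\ref{lem:empty}.

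\section{Properties of doubling-critical sets}

Given $B\subseteq\FF_2^r$, let $\Gamma(B)$ be the graph on $B$ in which a pair of distinct vectors is an edge if no other pair in $B$ has the same sum. Notice that distinct pairs with the same sum are disjoint.

\begin{fact}\label{f:graph}
Let $B\subseteq\FF_2^r$ have at least two elements.
\begin{enumerate}[label=\upshape(\roman*)]
\item $B$ is doubling-critical if and only if $\Gamma(B)$ has no isolated vertex.
\item If $0\in B$, then $B\sm\{0\}$ is minimal saturating if and only if $B+B=\FF_2^r$ and no non-zero vertex of $\Gamma(B)$ is isolated.
\item A vertex $g$ is adjacent to all other vertices if and only if $S=(B+g)\sm\{0\}$ is sum-free.
\end{enumerate}
\end{fact}

\begin{proof}
Deleting $b$ from $B$ shrinks $B+B$ precisely if $b$ belongs to an edge. This gives (i) and (ii). For (iii), the other pairs with the same sum as $\{g,g+s\}$, where $s\in S$, are the pairs $\{g+s',g+s''\}$ with $s',s''\in S$ and $s'+s''=s$.
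\end{proof}

In (iii) we have $B+B=\{0\}\cup S\cup(S+S)$, and a sum-free set $S$ is maximal if and only if this is the whole space. Hence standard sets are minimal saturating, and a minimal saturating set $A$ is standard if and only if some vertex of $\Gamma(A\cup\{0\})$ is adjacent to all others.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Write $\FF_2^r=\FF_2^k\times\FF_2^{r-k}$. Let $u_1,\dots,u_k$ be the standard basis of $\FF_2^k$ and let $U\le\FF_2^k$ consist of the vectors of even weight. The sets $U_i=\{x\in U\colon x_i=0\}$ are $k$ distinct hyperplanes of $U$. Choose a surjection $c\colon\FF_2^{r-k}\to[k]$ that attains the value $1$ only once, and set
\[
W=\{(x,z)\colon x\in U_{c(z)}\}\,,\qquad E=\{(u_i,0)\colon i\in[k]\}\,,\qquad B=W\cup E\,.
\]
Then $|B|=2^{r-2}+k$.

Suppose first that $y\in\FF_2^k$ has odd weight. The representations of $(y,z)$ as a sum of two elements of $B$ have the form $(y+u_i,z)+(u_i,0)$ with $y+u_i\in U_{c(z)}$. If $y_{c(z)}=1$, then only $i=c(z)$ works, and otherwise all $k-1\ge2$ other indices do. So $(y,z)\in B+B$. Moreover, the only neighbour of $(x,z)\in W$ in $E$ is $(u_{c(z)},0)$. It follows that $\Gamma(B)$ has no isolated vertex, and no vertex adjacent to all others.

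Now let $y\in U$. If $z\ne0$ and $c(z')=1$, then $c(z'+z)\ne1$. Thus $U_{c(z')}+U_{c(z'+z)}=U$ and $(y,z)\in W+W$. If $z=0$, then, $k$ being odd, we have $y\in U_{c(z')}$ for some $z'$, and $(y,0)=(y,z')+(0,z')\in W+W$.

Altogether $B+B=\FF_2^r$. So for any $b\in B$ the set $(B+b)\sm\{0\}$ is as required. For the last assertion take the largest odd $k\le r-\log_2r$.
\end{proof}

We turn to the upper bound. By a \emph{point} of a finite binary vector space $V$ we mean a non-zero vector, and by a \emph{line} a set of three points with sum zero. For a line $L$ we write $[L]$ for the subspace $L\cup\{0\}$.

\begin{dfn}
A \emph{bouquet} in $V$ is a set $T$ of points together with a partition into $\nu\ge1$ \emph{flowers} $T_1,\dots,T_\nu$. Each flower $T_i$ consists of a \emph{centre} $e_i$ and a non-empty set $P_i$ of \emph{petals}, and we demand that
\begin{enumerate}[label=\upshape(\alph*)]
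\item $P_i+e_i=P_i$ for every $i$,
\item and every line contained in $T$ has the form $\{e_i,p,p+e_i\}$ with $p\in P_i$.
\end{enumerate}
We write $P=P_1\cup\dots\cup P_\nu$ and call the bouquet \emph{dense} if $|T|+\nu\ge\frac14|V|$.
\end{dfn}

The following consequences of (b) will be used throughout. The set $P$ is sum-free. The sum of two points from different flowers is not in $T$. If $y,y'\in T$ and $y+y'\in T_i$, then $y,y'\in T_i$; and if $y+y'=e_i$, then $y,y'\in P_i$.

A \emph{star forest} is a graph each of whose components is a star with at least one edge. Every graph without isolated vertices has a spanning star forest, as one sees by taking a minimal set of edges covering all vertices.

\begin{lem}\label{lem:lift}
Let $B\subseteq\FF_2^r$ satisfy $|B|>2^{r-2}+3$. If $\Gamma(B)$ has a spanning star forest with $\nu$ components, then $\FF_2^{r+1}$ contains a dense bouquet with $\nu$ flowers and $2(|B|-\nu)$ petals.
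\end{lem}

\begin{proof}
Let $D$ be the set of sums of the $|B|-\nu$ edges of the forest. These sums are distinct and non-zero. Assume that $D$ contains a line $L$. Then only three pairs in $B$ lie within a coset of $[L]$. As a coset containing $m$ elements of $B$ accounts for at least $m-1$ such pairs, we reach the contradiction $|B|\le2^{r-2}+3$.

So every line in
\[
T=(B\times\{1\})\cup(D\times\{0\})
\]
has the form $\{(b,1),(b',1),(b+b',0)\}$, where $bb'$ is an edge of the forest. A star with centre $g$ and set of leaves $X$ gives rise to the flower with centre $(g,1)$ and petals $(x,1)$, $(x+g,0)$ for $x\in X$. Finally, $|T|+\nu=2|B|>\frac14\cdot2^{r+1}$.
\end{proof}

A dense bouquet meets almost all cosets of the subspace spanned by a line from a small flower.

\begin{lem}\label{lem:empty}
Let $T$ be a dense bouquet and let $L\subseteq T_k$ be a line. Then every coset of $[L]$ contains at most one point of $T\sm T_k$, and at most $\nu+|P_k|$ cosets of $[L]$ are disjoint from $T$.
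\end{lem}

\begin{proof}
Two points of $T$ in the same coset have their sum in $L$, so they either belong to $L$ or form a pair $\{p,p+e_k\}\subseteq P_k$. Hence $[L]$ contains three points of $T$, exactly $\frac12|P_k|-1$ cosets contain two, and all others contain at most one. The number of cosets missing $T$ is therefore
\[
\tfrac14|V|-|T|+\tfrac12|P_k|+1\le\nu+|P_k|\,. \qedhere
\]
\end{proof}

\section{Periodicity arguments}

For $M\subseteq V$ put $\Sym(M)=\{v\in V\colon M+v=M\}$. We use the result of~\cite{DT} in the following form, which is obtained by applying the periodicity statement from the introduction to the quotient $V/\Sym(M)$.

\begin{thm}[Davydov and Tombak]\label{thm:DT}
Let $M$ be a maximal sum-free subset of a finite binary vector space $V$ with $|M|>\frac14|V|$, and set $K=\Sym(M)$. Then either $M$ is the complement of a linear hyperplane, or $|V/K|\ge16$ and $|M|=\frac14|V|+|K|$.
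\end{thm}

In the second case $M$ consists of an odd number of cosets of $K$, and this parity is what we shall exploit.

\begin{prop}\label{prop:petals}
Every bouquet in $V$ with at least two flowers has at most $\frac14|V|$ petals.
\end{prop}

\begin{proof}
Assume $|P|>\frac14|V|$ and extend $P$ to a maximal sum-free set $M$.

Suppose first that $M=V\sm H$ for a hyperplane $H$. Each centre is a sum of two petals and thus lies in $H$. So $(P\sm P_1)+e_1$ and $P_1+e_2$ are subsets of $M\sm P$. They are disjoint, because $P_1+e_1+e_2=P_1+e_2$ misses $P$. This yields the contradiction $2|P|\le|M|=\frac12|V|$.

By Theorem~\ref{thm:DT} it remains to consider the case that $M$ consists of an odd number, at least five, of cosets of $K=\Sym(M)$, and
\begin{equation}\label{eq:def}
|M\sm P|<|K|\,.
\end{equation}
For such a coset $Z\subseteq M$ put $I(Z)=\{i\colon Z+e_i\subseteq M\}$. If $Z$ meets $P_i$, then $i\in I(Z)$. So by~\eqref{eq:def} none of the sets $I(Z)$ is empty.

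\begin{clm}
Some coset $Z\subseteq M$ satisfies $|I(Z)|\ge2$.
\end{clm}

\begin{proof}
Otherwise we can write $I(Z)=\{i(Z)\}$, and $Z\mapsto Z+e_{i(Z)}$ is an involution on a set of odd size. It has a fixed point, whence $e_i\in K$ for some $i$. But then $i(Z)=i$ for all $Z$, which is absurd for a coset containing a petal of another flower.
\end{proof}

Fix such a coset and distinct $i,j\in I(Z)$. For no $y$ can all of $y$, $y+e_i$, $y+e_j$ be petals, since $y$ would lie in $P_i\cap P_j$. If the cosets $Z$, $Z+e_i$, $Z+e_j$ are distinct, then letting $y$ run through $Z$ we find $|K|$ points in $M\sm P$, contrary to~\eqref{eq:def}.

So the subspace $Q=\{0,e_i,e_j,e_i+e_j\}$ meets $K$ non-trivially. If $|Q\cap K|=2$, then $Z+Q$ is a subset of $M$ of size $2|K|$. If $Q\subseteq K$, then $M+Q=M$. In both cases $M$ contains a union of cosets of $Q$ of total size at least $2|K|$. Any three elements of a coset of $Q$ have the form $y$, $y+e_i$, $y+e_j$, so at most half of this union consists of petals. Again this contradicts~\eqref{eq:def}.
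\end{proof}

\section{Triples of lines}

In view of Lemma~\ref{lem:lift} and Proposition~\ref{prop:petals}, our remaining task is to bound the number of flowers in a dense bouquet $T$. Fix $\eps=10^{-3}$. We call a flower $T_i$ \emph{small} if $|P_i|\le\eps\nu$ and \emph{large} otherwise. All implied constants are absolute.

Let $L_i$, $L_j$, $L_k$ be lines from three distinct flowers $T_i$, $T_j$, $T_k$. We associate with them a $3\times3$ array whose rows are indexed by $L_i$ and whose columns are indexed by $L_j$. Its \emph{cell} $(x,y)$ is the coset $x+y+[L_k]$; different cells are allowed to be the same coset. If a cell meets $T$, we may select an \emph{occupant} $x+y+z\in T$, where $z\in[L_k]$, and call $z$ the \emph{entry} of the cell. A \emph{transversal} is a set of three cells in distinct rows and distinct columns.

\begin{fact}\label{f:array}
However the occupants are selected, the following statements hold.
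\begin{enumerate}[label=\upshape(\roman*)]
\item All entries belong to $L_k$.
\item If two cells in the same row have equal entries, then their occupants lie in $T_j$. For two cells in the same column they lie in $T_i$.
\item If the cells of a transversal have three distinct entries, then one of their occupants is a centre.
\end{enumerate}
\end{fact}

\begin{proof}
For (i) recall that $x+y\notin T$. In (ii) the sum of the two occupants is in $L_j$ or $L_i$, respectively. In (iii) the three occupants sum to zero and thus form a line.
\end{proof}

To deal with small flowers we need the $(6,3)$-theorem from~\cite{RS}.

\begin{thm}[Ruzsa and Szemer\'edi]\label{thm:RS}
A graph on at most $n$ vertices in which every edge lies in exactly one triangle has $o(n^2)$ edges.
\end{thm}

\begin{lem}\label{lem:small}
There is a constant $\nu_0$ such that every dense bouquet with $\nu\ge\nu_0$ flowers has at least $\eps\nu$ large flowers.
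\end{lem}

\begin{proof}
Assume that $\nu$ is sufficiently large and more than $(1-\eps)\nu$ flowers are small. Choose a line $L_i$ in each small flower $T_i$. Single out one of these lines, $L_k$, let $I$ index the remaining ones, and put
\[
t=|I|\ge(1-2\eps)\nu+1\,,\qquad \Sigma=\bigcup_{i\in I}L_i\,.
\]
Assign to every coset $Z$ of $[L_k]$ the weight $w(Z)=3$ if it misses $T$, the weight $w(Z)=2$ if it contains a centre, and $w(Z)=0$ otherwise. By Lemma~\ref{lem:empty} at most $(2+\eps)\nu$ cosets have positive weight, and
\begin{equation}\label{eq:weight}
\sum_Zw(Z)\le(5+3\eps)\nu\,.
\end{equation}

Call an ordered pair $(i,j)$ of distinct indices from $I$ \emph{regular} if $L_i+L_j+[L_k]$ is disjoint from $T_i\cup T_j$. For fixed $j$ the set $T_j+L_j+[L_k]$ has at most $12(\eps\nu+1)\le13\eps\nu$ elements, so it meets at most that many lines $L_i$. Hence there are at least $t(t-1)-26\eps\nu t\ge(1-28\eps)\nu t$ regular pairs.

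\begin{clm}
The weights of the nine cells belonging to a regular pair add up to at least $6$.
\end{clm}

\begin{proof}
This is clear if two cells miss $T$. Otherwise select an occupant for each cell that meets $T$. By Fact~\ref{f:array}(i) and (ii), the entries form a partial Latin square of order three with at most one blank. Two of its rows are full, and they determine a Latin square that agrees with all entries present. Every Latin square of order three splits into three transversals, each with three distinct entries. By Fact~\ref{f:array}(iii), each of them has a cell that misses $T$ or contains a centre.
\end{proof}

For a coset $Z$ and $j\in I$, let $n_j(Z)$ be the number of $y\in L_j$ for which $Z+y$ meets $\Sigma$. By Lemma~\ref{lem:empty} a coset contains at most one point of $\Sigma$, so $\sum_jn_j(Z)$ counts the pairs $(x,y)\in\Sigma^2$ with $x+y\in Z$. Let $R$ be the number of pairs $(Z,j)$ with $w(Z)>0$ and $n_j(Z)\ge2$. The claim and~\eqref{eq:weight} yield
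\[
6(1-28\eps)\nu t\le\sum_Zw(Z)\sum_{j\in I}n_j(Z)\le(5+3\eps)\nu t+6R\,,
\]
whence $R\ge\nu^2/8$.

Enumerate $L_j=\{y_j^1,y_j^2,y_j^3\}$ and pick a vector $v_Z$ in each coset of positive weight. After permuting the superscripts we may assume that at least $\nu^2/24$ pairs $(Z,j)$ satisfy
\[
v_Z+y_j^1,\ v_Z+y_j^2\in\Sigma+[L_k]\,.
\]
Consider the tripartite graph whose vertex classes are the set of all $v_Z$ and two copies of $\Sigma+[L_k]$, and which is the union of the triangles $(v_Z,v_Z+y_j^1,v_Z+y_j^2)$ for these pairs. It has at most $27\nu$ vertices.

In any triangle of this graph, the sums of the ends of the three edges have the form $y_j^1$, $y_{j'}^2$, $y_{j''}^3$. These points add up to zero, so they lie in one flower and $j=j'=j''$. Therefore an edge determines $j$ and then the third vertex of any triangle containing it. So each edge lies in exactly one triangle, while there are at least $\nu^2/24$ triangles. This contradicts Theorem~\ref{thm:RS}.
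\end{proof}

For large flowers of similar size almost all cells are occupied, and the same arrays reveal linear relations.

\begin{lem}\label{lem:large}
Let $I$ index $t\ge3$ large flowers of a dense bouquet, whose numbers of petals differ by a factor of at most two. If $(i,j,k)$ is a uniformly random triple of distinct indices from $I$, then $e_i+e_k\in P_j+P_j$ holds with probability $1-O(1/t)$.
\end{lem}

\begin{proof}
Put $\sigma=\min_{i\in I}|P_i|$, so that $\nu=O(\sigma)$. Having chosen $(i,j,k)$, select lines $L_i$, $L_j$, $L_k$ in the three flowers uniformly and independently. Conditionally on any two of these lines, the probability that the third has a petal in a given set $Y$ is at most $2|Y|/((t-2)\sigma)$. We consider three bad events.
\begin{enumerate}[label=\upshape(\arabic*)]
\item Some cell other than $(e_i,e_j)$ contains no petal.
\item We have $x+y+z\in P_j$ for some $x\in L_i$, $y\in L_j$, $z\in L_k$, where $x$ or $z$ is a petal.
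\item We have $x+y+z\in P_i$ for some $x\in L_i$, $y\in L_j$, $z\in L_k$, where $y$ is a petal.
\end{enumerate}
By Lemma~\ref{lem:empty}, at most $2\nu+|P_k|=O(\sigma)$ cosets of $[L_k]$ contain no petal. So each bad event requires one of the three lines to have a petal in a set of size $O(\sigma)$ determined by the other two. Thus with probability $1-O(1/t)$ no bad event occurs, and we shall show that $e_i+e_k\in P_j+P_j$ holds in this case.

Write $L_i=\{p,p',e_i\}$ and $L_j=\{q,q',e_j\}$. Select petals as occupants of the eight cells other than $(e_i,e_j)$. By Fact~\ref{f:array}(ii) and the failure of (2) and (3), each of the rows $p$, $p'$ and each of the columns $q$, $q'$ has three distinct entries. These sum to zero, so the entries are as follows.
\[
\begin{array}{c|ccc}
 & q & q' & e_j\\ \hline
p & a & b & a+b\\
p' & c & d & c+d\\
e_i & a+c & b+d &
\end{array}
\]
The entries of the transversal $(p,q)$, $(p',e_j)$, $(e_i,q')$ have the sum $a+b+c$, which is non-zero by Fact~\ref{f:array}(iii). As $a$, $b$, $c$ belong to the line $L_k$ and $a\ne b,c$, this forces $b=c$. In the same way the transversal $(p,q')$, $(p',e_j)$, $(e_i,q)$ gives $a+b+d\ne0$ and hence $a=d$.

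So both cells in the last row have the same entry $z$. The sum of their occupants is $e_j$, whence $e_i+q+z\in P_j$. Since (2) fails, we have $z=e_k$, and therefore $e_i+e_k=q+(e_i+q+z)\in P_j+P_j$.
\end{proof}

\section{Proof of the main result}

Three relations of the kind just found provide an approximate period of the whole bouquet. It will be important that the error depends only on $\nu$ and on the flowers involved.

\begin{lem}\label{lem:period}
Let $T_a$, $T_b$, $T_c$, $T_d$ be distinct flowers of a dense bouquet such that
\[
e_a+e_b\in(P_c+P_c)\cap(P_d+P_d)\quad\text{and}\quad e_b+e_c\in P_d+P_d\,.
\]
Then $|T\sm(T+e_a+e_b)|=O(\nu+|P_a|+|P_b|+|P_c|+|P_d|)$.
\end{lem}

\begin{proof}
We show first that for any index $k$ and any $v\in P_k+P_k$, all but $O(\nu+|P_k|)$ points $y\in T$ satisfy
\begin{equation}\label{eq:alt}
y+v\in T\quad\text{or}\quad y+v+e_k\in T\,.
\end{equation}
Write $v=p+p'$ with $p,p'\in P_k$ and let $L=\{e_k,p',p'+e_k\}$. By Lemma~\ref{lem:empty} the coset
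\[
y+p+[L]=\{y+p,\ y+p+e_k,\ y+v,\ y+v+e_k\}
\]
meets $T$ for all but $4(\nu+|P_k|)$ vectors $y$. For $y\in T\sm T_k$ its first two elements are not in $T$, and~\eqref{eq:alt} follows.

Now consider the points $y\in T$ with $y+e_a+e_b\notin T$. In each of the following steps we discard no more of them than the lemma allows. By~\eqref{eq:alt} for $k=c$ and $k=d$ we may assume that
\[
y'=y+e_a+e_b+e_c\quad\text{and}\quad y''=y+e_a+e_b+e_d
\]
are in $T$. Applying~\eqref{eq:alt} to $y'$ with $v=e_b+e_c$ and $k=d$, we may assume further that $y+e_a\in T$ or $y+e_a+e_d\in T$. The first alternative implies $y\in P_a$. The second reads $y''+e_b\in T$ and implies $y''\in P_b$. So at most $|P_a|+|P_b|$ points remain.
\end{proof}

\begin{prop}\label{prop:flowers}
Every dense bouquet in an $n$-dimensional space has $O(n)$ flowers.
\end{prop}

\begin{proof}
We may suppose $\nu\ge\nu_0$, so that by Lemma~\ref{lem:small} there are at least $\eps\nu$ large flowers. Split them into at most $n$ classes according to the value of $\lfloor\log_2|P_i|\rfloor$.

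By Lemma~\ref{lem:large} there is a constant $t_0\ge4$ such that in every class with at least $t_0$ members, a random quadruple $(a,b,c,d)$ of distinct indices satisfies the hypothesis of Lemma~\ref{lem:period} with probability at least $\frac12$. Thus at least half of the members of such a class can play the r\^ole of $a$. We obtain a set $J$ of indices with
\begin{equation}\label{eq:J}
|J|\ge\tfrac12(\eps\nu-t_0n)
\end{equation}
and, for every $i\in J$, a vector $v_i=e_i+e_{b(i)}$ with $b(i)\ne i$ such that
\begin{equation}\label{eq:per}
|T\sm(T+v_i)|\le C_0|P_i|\,,
\end{equation}
where $C_0\ge1$ is an absolute constant. Renumber the flowers so that $|P_i|\le|P_j|$ whenever $i<j$.

For $j\in J$ and $v\in V$ set
\[
\delta_j(v)=\frac{|P_j\sm(P_j+v)|}{|P_j|}\,.
\]
Clearly $\delta_j(v+v')\le\delta_j(v)+\delta_j(v')$. Moreover $\delta_j(v_j)=1$, because $P_j+v_j=P_j+e_{b(j)}$ is disjoint from $T$.

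If $p\in P_j$ and both $p+v$ and $p+e_j+v$ are in $T$, then both are in $P_j$. Consequently $\sum_j|P_j\sm(P_j+v)|\le2|T\sm(T+v)|$ holds for every $v$. Together with~\eqref{eq:per} this shows
\[
\sum_{j\in J,\ j>i}\delta_j(v_i)\le2C_0\qquad\text{for every }i\in J\,.
\]

Form $J'\subseteq J$ by retaining each index independently with probability $\theta=1/(4C_0)$. The expectation of
\[
|J'|-\sum_{i,j\in J',\ i<j}\delta_j(v_i)
\]
is at least $\theta|J|-2C_0\theta^2|J|=\frac12\theta|J|$. So for some choice of $J'$, at least $\frac12\theta|J|$ indices $j\in J'$ satisfy
\[
\sum_{i\in J',\ i<j}\delta_j(v_i)<1=\delta_j(v_j)\,.
\]
By subadditivity, for such an index $v_j$ is not in the span of the vectors $v_i$ with $i\in J'$ and $i<j$. This gives $\frac12\theta|J|\le n$, and~\eqref{eq:J} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:crit}]
By Proposition~\ref{prop:flowers} there is a constant $C\ge3$ such that for all $r\ge1$ every dense bouquet in $\FF_2^{r+1}$ has at most $Cr$ flowers.

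\begin{clm}\label{clm:star}
If $B\subseteq\FF_2^r$ and $|B|>2^{r-2}+Cr$, then every spanning star forest of $\Gamma(B)$ is a single star.
\end{clm}

\begin{proof}
If the forest has $\nu\ge2$ components, then Lemma~\ref{lem:lift} and Proposition~\ref{prop:petals} give $2(|B|-\nu)\le2^{r-1}$. Hence
\begin{equation}\label{eq:sharp}
|B|\le2^{r-2}+\nu\,.
\end{equation}
As the bouquet from Lemma~\ref{lem:lift} is dense, we also have $\nu\le Cr$, which contradicts the assumption on $|B|$.
\end{proof}

Theorem~\ref{thm:crit} follows from this claim and Fact~\ref{f:graph}(i) and (iii).

We already know that standard sets are minimal saturating. Conversely, let $A$ be minimal saturating with $|A|>2^{r-2}+Cr$. Put $B=A\cup\{0\}$ and let $B'$ be the set of non-isolated vertices of $\Gamma(B)$. By Fact~\ref{f:graph}(ii) we have $A\subseteq B'$. Take a star forest in $\Gamma(B)$ with vertex set $B'$. It is also a spanning star forest of $\Gamma(B')$, so by Claim~\ref{clm:star} it is a single star, say with centre $g$. If $B'=B$, then $A$ is standard.

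Otherwise $0$ is isolated in $\Gamma(B)$ and $g\in A$. As $\{0,g\}$ is not an edge, there are $a,a'\in A\sm\{g\}$ with $a+a'=g$. But then the pairs $\{g,a\}$ and $\{0,a'\}$ have the same sum, although the first of them is an edge of $\Gamma(B)$. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks}

For $r\ge8$ let $2^{r-2}+u(r)$ be the largest size of a minimal saturating subset of $\FF_2^r$ that is not standard. We have shown that
\[
r-\log_2r-3<u(r)\le Cr\,,
\]
but we have not determined $u(r)$ exactly. Our constant $C$ depends on Theorem~\ref{thm:RS} and is very large, so for small $r$ the bound of Grynkiewicz and Lev remains the better one.

The inequality~\eqref{eq:sharp} is sharp: the sets $B$ in the proof of Theorem~\ref{thm:ex} attain it with $\nu=k$. Thus the entire loss occurs in Proposition~\ref{prop:flowers}. In those examples the centres are affinely independent, and it would be interesting to decide whether $u(r)=(1+o(1))r$.

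\end{document}
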